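\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fD}{\mathfrak D}
\allowdisplaybreaks

\begin{document}

\title[Sharp rates for resonant perturbations]{The Calder\'on problem with resonant perturbations:\\ Sharp rates and optimal placement of the droplets}
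\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cluster of small droplets, driven near a Newtonian resonance, shifts the potential of an acoustic medium by a negative constant $-P^2$. Ghandriche and Sini used this effect to linearize the Calder\'on problem. We determine the distance, in operator norm, between the Neumann to Dirichlet map of the medium with droplets and that of the shifted medium. Let $d^3$ be the volume per droplet. We prove the following.
\begin{enumerate}
\item For the periodic cluster, the distance is comparable to $Pd+|\mu|$, where $\mu$ is the relative mismatch between $P^2$ and the scattering strength per unit volume. This holds uniformly in $P$, for all density exponents, on Lipschitz domains and for bounded coefficients.
\item For a separated cluster with discrepancy $\fD$ from a given density, the distance is at most a constant times $P^2(\fD+d)^{1/2}+|\mu|$.
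\item For fixed $P$ and a smooth domain, the smallest distance that a separated placement can achieve is comparable to $d^2|\log d|^{4/3}$.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

\subsection{General introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $n$ an index of refraction and $\omega$ a frequency. The acoustic Calder\'on problem asks for $n$, given the Neumann to Dirichlet (NtD) map of $\Delta+\omega^2n^2$. Uniqueness and reconstruction go back to \cite{SU,Na}. Ghandriche and Sini \cite{GS} proposed to inject many resonant droplets before measuring. The NtD map $\Lambda_D$ of the composite is then close to the NtD map $\Lambda_P$ of $\Delta+\omega^2n^2-P^2$, which can be linearized in $n^2$ when $P$ is large. The accuracy of the first step is measured by
\[
\cE:=\|\Lambda_D-\Lambda_P\|_{\mathcal L(H^{-1/2}(\partial\Omega),H^{1/2}(\partial\Omega))}.
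\]

For droplets of size $a$ on a lattice of spacing $d=a^{(1-h)/3}$, the main theorem of \cite{GS} states that, for arbitrarily small $\delta>0$,
\begin{equation}\label{eq:GS}
\cE\lesssim P^6\,d^{\frac{9-5\delta}{6(3-\delta)}},\qquad \tfrac13<h<1 ,
\end{equation}
if $\Omega$ is $C^2$ and $n^2\in W^{1,\infty}$. The exponent of $d$ is slightly below $1/2$. Diao, Sini and Tang \cite{DST} obtained the same rate for the Lam\'e system. Anjana and Sini \cite{AS} treated separated, possibly random, clusters with a variable density. For $C^{2,\alpha}$ domains and $n^2\in W^{1,\infty}$ they proved
\begin{equation}\label{eq:AS}
\cE\lesssim P^2a^h+P^4d+P(\fD+d)^{1/5},\qquad \tfrac13<h<1,
\end{equation}
where $\fD$ is the discrepancy defined in \eqref{eq:disc} below. These works use the Foldy--Lax approximation, as does \cite{AZ} for Minnaert bubbles. A closely related limit is the strange term of perforated domains \cite{CM}; see \cite{KP,BK} for operator estimates in perforated domains, and \cite{CCF} for point interactions.

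We find the exact order of $\cE$ for the cluster of \cite{GS}, and we improve \eqref{eq:AS}. We then find the exact order of $\cE$ when the positions of the droplets may be chosen.

The droplets are $D_j=z_j+aB$, $1\le j\le M$, where $B$ is a fixed domain in the unit ball, and $D=\bigcup_jD_j$. They have mass density $\rho_1$ and bulk modulus $k_0a^2$. Put $q=\omega^2n^2$ and $\tau=\omega^2\rho_1/k_0$. The map $\Lambda_D$ sends $f$ to the trace of the solution of
\begin{equation}\label{eq:D}
\bigl(\Delta+q(1-\chi_D)+\tau a^{-2}\chi_D\bigr)v=0\ \text{ in }\Omega,\qquad \partial_\nu v=f\ \text{ on }\partial\Omega .
\end{equation}
The map $\Lambda_P$ sends $f$ to the trace of the solution $u^f$ of
\begin{equation}\label{eq:P}
(\Delta+q-P^2\rho)u^f=0\ \text{ in }\Omega,\qquad \partial_\nu u^f=f\ \text{ on }\partial\Omega .
\end{equation}
Here $\rho\equiv1$, except in Theorem \ref{thm:general}, where $\rho$ is measurable and $0<\rho_*\le\rho\le\rho^*$. We assume throughout that
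\begin{equation}\label{eq:standing}
q\in L^\infty(\Omega),\qquad 0\le q\le q_*,\qquad P\ge P_0,\qquad P_0^2\rho_*>q_*,
\end{equation}
with $\rho_*=1$ when $\rho\equiv1$. We do not assume that the problem without droplets is well posed.

Let $\Phi(x)=1/(4\pi|x|)$, and let $N_B$ be the Newtonian operator on $L^2(B)$, with kernel $\Phi(x-y)$. Fix an eigenvalue $\lambda>0$ of $N_B$ such that the projection of the function $1$ on its eigenspace has squared norm $m_0>0$. The frequency is taken just above the resonance:
\[
\tau=(1+\varepsilon)/\lambda,\qquad 0<\varepsilon\le\varepsilon_0 .
\]
The strength of a droplet is minus its scattering coefficient. By the spectral theorem it equals
\begin{equation}\label{eq:ell}
\ell:=a\bigl\langle (N_B-\tau^{-1})^{-1}1,1\bigr\rangle_{L^2(B)}=\frac{a\,m_0}{\lambda\varepsilon}\bigl(1+b\varepsilon+O(\varepsilon^2)\bigr),
\end{equation}
where $b$ depends only on $B$ and $\lambda$. We fix $\varepsilon_0$ so small that
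\begin{equation}\label{eq:res}
\ell\asymp a/\varepsilon,\qquad \|(N_B-\tau^{-1})^{-1}\|\lesssim1/\varepsilon .
\end{equation}
Given a length $d$, we set
\[
\theta:=Pd,\qquad \mu:=\frac{\ell}{P^2d^3}-1 .
\]
We call a placement $(z_j)$ \emph{$r$-separated} if the open balls $\cB_j=\cB(z_j,r)$ are disjoint and contained in $\Omega$. We fix a number $\sigma\in(0,1/2)$. Unless stated otherwise, constants depend only on $\Omega,B,\lambda,\sigma,q_*,P_0,\rho_*,\rho^*$.

The geometry of \cite[Assumption 1]{GS} is the following.

\begin{assumption}\label{ass}
The sets $\Omega_1,\dots,\Omega_M$ are distinct open cubes of a grid of side $d$, with $\cB(z_j,\sigma d)\subset\Omega_j$ and
\[
\{x\in\Omega:\dist(x,\partial\Omega)>d/\sigma\}\subset\bigcup_j\overline{\Omega_j}\subset\{x\in\Omega:\dist(x,\partial\Omega)\ge\sigma d\}.
\]
If $c_j$ is the center of $\Omega_j$, then $z_j-c_j$ does not depend on $j$.
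\end{assumption}

\subsection{The exact rate for the periodic cluster: Theorem \ref{thm:periodic}}

\begin{theorem}\label{thm:periodic}
There are $c,C>0$ with the following property. If Assumption \ref{ass} holds and $Pd+|\mu|\le c$, then \eqref{eq:D} is uniquely solvable and
\[
C^{-1}\bigl(Pd+|\mu|\bigr)\le\cE\le C\bigl(Pd+|\mu|\bigr).
\]
The solvability and the upper bound do not require $z_j-c_j$ to be independent of $j$.
\end{theorem}

The scaling used in \cite{GS,AS} is
\begin{equation}\label{eq:scaling}
d^3=a^{1-h},\qquad \varepsilon=\frac{m_0\,a^h}{\lambda P^2}.
\end{equation}
In this case \eqref{eq:ell} gives $\mu=b\varepsilon+O(\varepsilon^2)$, and Theorem \ref{thm:periodic} reads as follows.

\begin{corollary}\label{cor}
Let $0\le h<1$, and assume \eqref{eq:scaling} and Assumption \ref{ass}. Then
\[
\cE\lesssim P\,a^{(1-h)/3}+P^{-2}a^h
\]
whenever the right side is small enough. If $b\neq0$, the reverse inequality holds too.
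\end{corollary}

\begin{remark}
\begin{enumerate}
\item For the unit ball, the radial solution gives $\ell=4\pi a(1-\tan\sqrt\tau/\sqrt\tau)$. The admissible eigenvalues satisfy $\cos\lambda^{-1/2}=0$, and $b=\frac1{2\lambda}-\frac14>0$. For fixed $P$ the best rate in $a$ is therefore $a^{1/4}$. It is attained at $h=1/4$, outside the range of \eqref{eq:GS} and \eqref{eq:AS}.
\item If $P$ is defined by $P^2=\ell/d^3$, then $\mu=0$ and $\cE\asymp PM^{-1/3}$ for every $0\le h<1$.
\item The linearization in \cite{GS} has a remainder of order $P^{-4}$. For $\mu=0$, one has $\cE\lesssim P^{-4}$ exactly when $M\gtrsim P^{15}$. The bound \eqref{eq:GS} needs more than $P^{60}$ droplets for the same accuracy.
\end{enumerate}
\end{remark}

The proof does not use a Foldy--Lax system. We eliminate the interior of each ball $\cB_j$ exactly and obtain a coercive problem in $H^1(\Omega)$. In this problem a droplet acts essentially through the mean of the field over $\partial\cB_j$, in the spirit of \cite{CM}. To leading order, $\Lambda_D-\Lambda_P$ is then the error of an equal-weight quadrature rule applied to the products $u^fu^g$.

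\subsection{Clusters with a variable density: Theorem \ref{thm:general}}

Following \cite{AS}, let
\begin{equation}\label{eq:disc}
\fD:=\sup_{\|\varphi\|_{C^1(\overline\Omega)}\le1}\Bigl|d^3\sum_j\varphi(z_j)-\int_\Omega\rho\varphi\Bigr| .
\end{equation}

\begin{theorem}\label{thm:general}
There are $c,C>0$ with the following property. If the placement is $\sigma d$-separated and $P^2(\fD+d)^{1/2}+|\mu|\le c$, then \eqref{eq:D} is uniquely solvable and
\[
\cE\le C\bigl(P^2(\fD+d)^{1/2}+|\mu|\bigr).
\]
\end{theorem}

Under \eqref{eq:scaling} we have $|\mu|\lesssim P^{-2}a^h$, and $P^2(\fD+d)^{1/2}\lesssim\bigl(P(\fD+d)^{1/5}\bigr)^{5/2}$. So the theorem improves \eqref{eq:AS}, in which $P(\fD+d)^{1/5}$ is assumed small. It is deterministic, and applies to each realization of the random clusters of \cite{AS}.

\subsection{The optimal placement of the droplets: Theorem \ref{thm:optimal}}

The term $Pd$ in Theorem \ref{thm:periodic} comes from the empty layer along $\partial\Omega$. The next result shows exactly how much can be gained by moving the droplets.

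\begin{theorem}\label{thm:optimal}
Let $\Omega$ be of class $C^\infty$. Fix $P\ge P_0$ and $1<\gamma<7/6$, and define $d$ by $\ell=P^2d^3$. There are $C,d_0>0$, which may also depend on $P$ and $\gamma$, such that the following holds for $d\le d_0$.
\begin{enumerate}
\item There is a $d^\gamma$-separated placement of $M=|\Omega|d^{-3}(1+o(1))$ droplets, depending only on $\Omega$ and $d$, such that for every $q$ as in \eqref{eq:standing} the problem \eqref{eq:D} is uniquely solvable and
\[
\cE\le C\,d^2|\log d|^{4/3}.
\]
\item For every $d^\gamma$-separated placement, with any number of droplets, and every $q$ as in \eqref{eq:standing} for which \eqref{eq:D} is uniquely solvable,
\[
\cE\ge C^{-1}d^2|\log d|^{4/3}.
\]
\end{enumerate}
\end{theorem}

The optimal rate is thus $M^{-2/3}(\log M)^{4/3}$. In part (1) the droplets lie, near the boundary, on sheets that follow $\partial\Omega$. The sheets are at distance $t\asymp d|\log d|^{2/3}$ from each other, and the spacing inside a sheet is $s\asymp d|\log d|^{-1/3}$. The gaps between the sheets cost $t^2$. The granularity of a sheet reaches the boundary with a factor $e^{-ct/s}$, which is why $t/s$ has to be logarithmic.

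Part (2) tests the placement with a harmonic function built from a nonnegative polynomial on the sphere. This adapts the classical lower bound for spherical designs \cite{DGS}. The link between such designs and exponentially small fields of equal point charges is due to Korevaar and Meyers \cite{KM}.

\begin{remark}
Theorem \ref{thm:optimal} is proved for fixed $P$ only, and says nothing about clusters that violate the separation condition. We make no claim of sharpness in Theorem \ref{thm:general}. The linearization and reconstruction steps of \cite{GS} are not studied here.
\end{remark}

Sections \ref{sec:periodic}, \ref{sec:general} and \ref{sec:optimal} contain the proofs of the three theorems, in this order. Two auxiliary lemmas are proved in Section \ref{sec:appendix}.

\section{Proof of Theorem \ref{thm:periodic}}\label{sec:periodic}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\|\cdot\|_-$ for that of $H^{-1/2}(\partial\Omega)$, and $\|u\|_P^2=\|\nabla u\|^2+P^2\|u\|^2$. All forms and pairings are bilinear. The form of \eqref{eq:P} is
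\[
\fa(u,\phi)=\int_\Omega\nabla u\cdot\nabla\phi+(P^2\rho-q)u\phi .
\]
By \eqref{eq:standing}, $\fa(u,\bar u)\asymp\|u\|_P^2$. Since $\|\phi\|_{H^1}\lesssim\|\phi\|_P$, it follows that $\|u^f\|_P\lesssim\|f\|_-$. The quadrature error is denoted by
\[
\cQ(F):=\int_\Omega F-d^3\sum_jF(z_j).
\]

\subsection{Elimination of the droplets}

For an $r$-separated placement, let $[u]_j$ be the mean of $u$ over $\partial\cB_j$, and let
\[
|u|_j^2:=r^{-3}\int_{\cB_j}\bigl(|u|^2+r^2|\nabla u|^2\bigr).
\]
The trace inequality gives $|[u]_j|\lesssim|u|_j$.

\begin{lemma}\label{lem:elim}
There is $c_0>0$ such that the following holds for every $r$-separated placement with $r\le c_0$ and $\ell\le c_0r$. There are real symmetric forms $\ft_j$ on $H^1(\cB_j)$ with
\begin{equation}\label{eq:tj}
\bigl|\ft_j(u,\phi)-\ell[u]_j[\phi]_j\bigr|\lesssim\ell\,(\ell/r+r^2)\,|u|_j|\phi|_j ,
\end{equation}
such that, with $\fm=\sum_j\ft_j$, the solutions of \eqref{eq:D} are in one-to-one correspondence with the solutions $v\in H^1(\Omega)$ of
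\begin{equation}\label{eq:b}
\fb(v,\phi):=\int_\Omega(\nabla v\cdot\nabla\phi-qv\phi)+\fm(v,\phi)=\langle f,\phi\rangle\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Corresponding solutions have the same trace on $\partial\Omega$.
\end{lemma}

\begin{proof}
See Subsection \ref{app:elim}.
\end{proof}

From now on $v^f$ denotes the solution of \eqref{eq:b}. Put $\fm_0(u,\phi)=\ell\sum_j[u]_j[\phi]_j$. Summing \eqref{eq:tj} gives
\begin{equation}\label{eq:m-m0}
|(\fm-\fm_0)(u,\phi)|\lesssim(\ell/r+r^2)\,\ell r^{-3}\,(\|u\|+r\|\nabla u\|)(\|\phi\|+r\|\nabla\phi\|).
\end{equation}
Suppose that $r=\sigma d$, $|\mu|\le1/2$ and $\theta$ is small. Then $\ell/r+r^2\lesssim\theta^2$ and $\ell r^{-3}\asymp P^2$. So the lemma applies, and
\begin{equation}\label{eq:theta2}
|(\fm-\fm_0)(u,\phi)|\lesssim\theta^2\|u\|_P\|\phi\|_P .
\end{equation}

\begin{lemma}\label{lem:pert}
Let $\fe(u,\phi):=(\fb-\fa)(u,\phi)=\fm(u,\phi)-P^2\int_\Omega\rho u\phi$. Suppose that $|\fe(u,\phi)|\le\eta\|u\|_P\|\phi\|_P$ for all $u,\phi\in H^1(\Omega)$, with $\eta$ small enough. Then \eqref{eq:D} is uniquely solvable, $\cE\lesssim\eta$, and
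\begin{equation}\label{eq:first}
\langle(\Lambda_D-\Lambda_P)f,g\rangle=-\fe(u^f,u^g)+O\bigl(\eta^2\|f\|_-\|g\|_-\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The form $\fb$ is coercive, so $v^f$ exists, is unique, and satisfies $\|v^f\|_P\lesssim\|f\|_-$. We have $\fa(v^f-u^f,\phi)=-\fe(v^f,\phi)$ for all $\phi$. Hence $\|v^f-u^f\|_P\lesssim\eta\|f\|_-$. The choice $\phi=u^g$ gives $\langle(\Lambda_D-\Lambda_P)f,g\rangle=-\fe(v^f,u^g)$, and \eqref{eq:first} follows.
\end{proof}

\subsection{The upper bound}

Let $E_j\supset\cB_j$ be disjoint subsets of $\Omega$ such that
\begin{equation}\label{eq:poinc}
\|u-[u]_j\|_{L^2(E_j)}\lesssim t\,\|\nabla u\|_{L^2(E_j)}\qquad\text{for all }u\in H^1(\Omega),
\end{equation}
where $Pt\le1$. Write $u\phi-[u]_j[\phi]_j=(u-[u]_j)\phi+[u]_j(\phi-[\phi]_j)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cells}
P^2\sum_j\Bigl|\int_{E_j}u\phi-|E_j|\,[u]_j[\phi]_j\Bigr|\lesssim Pt\,\|u\|_P\|\phi\|_P .
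\end{equation}
Under Assumption \ref{ass}, take $r=\sigma d$. By the Poincar\'e and trace inequalities and scaling, \eqref{eq:poinc} holds with $E_j=\Omega_j$ and $t=d$.

The part of $\Omega$ outside the cubes lies within $d/\sigma$ of $\partial\Omega$. In a Lipschitz chart, the integral of $|u|^2$ over any translate of the boundary graph is $\lesssim\|u\|\,\|u\|_{H^1}$. Hence
\[
P^2\int_{\Omega\setminus\bigcup\Omega_j}|u|^2\lesssim P^2d\,\|u\|\,\|u\|_{H^1}\lesssim\theta\|u\|_P^2 .
\]
Since $\ell=(1+\mu)P^2d^3$, these estimates and \eqref{eq:theta2} give
\begin{equation}\label{eq:e0}
\fe(u,\phi)=\mu P^2\int_\Omega u\phi+\fe_0(u,\phi),\qquad |\fe_0(u,\phi)|\lesssim\theta\|u\|_P\|\phi\|_P,
\end{equation}
where $\fe_0(u,\phi)=\fm(u,\phi)-(1+\mu)P^2\int_\Omega u\phi$. Lemma \ref{lem:pert} now gives the solvability and the upper bound. Periodicity was not used.

\subsection{Harmonic probes}\label{sub:probes}

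Let $y\in\partial\Omega$ and let $R>0$ be small. Take a point $p$ and an orthonormal frame $e_1,e_2,e_3$ with
\[
\dist(p,\Omega)\ge R,\qquad |p-y|\le3R,\qquad (y-p)\cdot e_1=2R .
\]
With $X_i=(x-p)\cdot e_i$, the function
\[
w(x)=R^{7/2}\,\frac{(X_1+iX_2)^3}{|X|^7}
\]
is harmonic away from $p$. We call it a \emph{probe at $(y,R)$}. On $\Omega$ we have $|X|\asymp R+|x-y|$, and on $\cB(y,R)$ we have $X_1\ge R$. Therefore
\begin{equation}\label{eq:probe}
R^k|\nabla^kw|\lesssim W:=R^{-1/2}\Bigl(1+\frac{|x-y|}R\Bigr)^{-4}\ \text{in }\Omega\quad(k\le2),\qquad |w|\gtrsim R^{-1/2}\ \text{in }\cB(y,R).
\end{equation}
It follows that
\begin{equation}\label{eq:probe2}
\|\partial_\nu w\|_-\lesssim\|\nabla w\|\lesssim1,\qquad \|w\|\asymp\|W\|\asymp R,\qquad \|W\|_{L^{6/5}(\Omega)}\lesssim R^2 .
\end{equation}
By the mean value property, $[w]_j=w(z_j)$.

\subsection{The lower bound}

Choose $e_3$ so that $z_j-c_j$ is a nonnegative multiple of $e_3$. Let $y$ minimize $x\cdot e_3$ over $\overline\Omega$. Put $R=1/(KP)$, where $K$ is large, and assume $\theta\le1/K$, that is, $d\le R$. The constants below do not depend on $K$. Let $w$ be the probe with $p=y-2Re_1-Re_3$.

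On $\Omega$ we have $X_3>0$, and there $F=|w|^2$ is nonincreasing in $X_3$. So $F(z_j)\le F(c_j)$. By Taylor's formula and \eqref{eq:probe},
\[
\sum_j\Bigl|\int_{\Omega_j}F-d^3F(c_j)\Bigr|\lesssim d^2R^{-2}\|W\|^2\lesssim d^2 .
\]
The set $\{x\in\Omega\cap\cB(y,R):\dist(x,\partial\Omega)<\sigma d\}$ meets no cube and has measure $\gtrsim dR^2$. On it $F\gtrsim1/R$. Hence $\cQ(F)\ge c\,dR-Cd^2$, and \eqref{eq:theta2} gives
\begin{equation}\label{eq:e0w}
-\fe_0(w,\bar w)\ge c\,\theta/K-C\theta^2 .
\end{equation}

Let $f=\partial_\nu w$ and $u=u^f$. Then $\fa(u-w,\phi)=-\int_\Omega(P^2-q)w\phi$. The embedding $H^1\subset L^6$ and \eqref{eq:probe2} give $\|u-w\|_P\lesssim P^2R^2=K^{-2}$. Consequently, for $K$ at least some constant $K_0$,
\[
P^2\|u\|^2\asymp K^{-2},\qquad \fe_0(u,\bar u)=\fe_0(w,\bar w)+O(\theta K^{-2}).
\]
Put $\eta=\theta+|\mu|$. By \eqref{eq:first} and \eqref{eq:e0},
\[
\bigl|\fe_0(u,\bar u)+\mu P^2\|u\|^2\bigr|\lesssim\cE+\eta^2 .
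\]
For $K=K_0$ this gives $|\mu|\lesssim\cE+\theta+\eta^2$. For general $K$, together with \eqref{eq:e0w}, it gives $\theta\lesssim K\cE+\eta/K+K\eta^2$. Thus
\[
\eta\le C\bigl(K\cE+\eta/K+K\eta^2\bigr).
\]
Fix $K\ge\max(K_0,4C)$, and then require $\eta\le\min\bigl(1/K,\,1/(4CK)\bigr)$. We obtain $\eta\le2CK\cE$, which proves Theorem \ref{thm:periodic}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

The hypothesis implies that $\theta\lesssim P^2d^{1/2}$ is small. Take $r=\sigma d$. As in \cite{AS}, we spread each droplet over its ball:
\[
\rho_d:=d^3\sum_j|\cB_j|^{-1}\chi_{\cB_j}.
\]
This function is uniformly bounded. By \eqref{eq:theta2}, and by \eqref{eq:cells} with $E_j=\cB_j$ and $t=d$,
\begin{equation}\label{eq:gen}
\Bigl|\fe(u,\phi)-P^2\int_\Omega(\rho_d-\rho)u\phi\Bigr|\lesssim(\theta+|\mu|)\|u\|_P\|\phi\|_P .
\end{equation}
Since $Md^3\lesssim1$, we have $|\int_\Omega(\rho_d-\rho)G|\lesssim(\fD+d)\|G\|_{W^{1,\infty}(\R^3)}$. This follows from \eqref{eq:disc} for smooth $G$, and by mollification in general.

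Let $u,\phi$ have unit norm in $H^1(\Omega)$. Extend them to $\R^3$ and put $F=u\phi$. Then $\|F\|_{W^{1,3/2}(\R^3)}\lesssim1$. We use the Lipschitz truncation lemma \cite{AF}: for every $\kappa>0$ there is $G$ with $\|G\|_{W^{1,\infty}(\R^3)}\lesssim\kappa$ that agrees with $F$ outside a set $E$ of measure $\lesssim\kappa^{-3/2}$. (One extends $F$ from the set where the maximal function of $|F|+|\nabla F|$ is at most $\kappa$.)

Since $\nabla G=\nabla F$ almost everywhere outside $E$, we get $\|F-G\|_{W^{1,3/2}}\lesssim1$. By the Sobolev inequality,
\[
\|F-G\|_{L^1}\le|E|^{2/3}\|F-G\|_{L^3}\lesssim1/\kappa .
\]
Taking $\kappa=(\fD+d)^{-1/2}$, we conclude that
\[
\Bigl|\int_\Omega(\rho_d-\rho)u\phi\Bigr|\lesssim(\fD+d)\kappa+1/\kappa\lesssim(\fD+d)^{1/2}.
\]
By \eqref{eq:gen}, Lemma \ref{lem:pert} applies with $\eta\lesssim P^2(\fD+d)^{1/2}+|\mu|$. This proves Theorem \ref{thm:general}.

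\section{Proof of Theorem \ref{thm:optimal}}\label{sec:optimal}

In this section constants may depend on $P$ and $\gamma$, the number $d$ is small, and $L:=\log(1/d)$. Part (1) is proved in Subsections \ref{sub:layers} and \ref{sub:quad}, and part (2) in Subsections \ref{sub:count}--\ref{sub:finish}.

\subsection{The layered placement}\label{sub:layers}

\begin{lemma}\label{lem:boxes}
There are $\xi_0>0$ and a smooth diffeomorphism $\Psi$ from $\partial\Omega\times[0,\xi_0]$ onto a closed collar $\mathcal C\subset\overline\Omega$, with $\Psi(y,0)=y$, that carries $dS\,d\xi$ to Lebesgue measure. There are also finitely many smooth volume-preserving embeddings
\[
\Psi_\alpha:[0,1]\times[0,A_\alpha]\times[0,\xi_0]\to\overline\Omega
\]
whose images cover $\overline\Omega$ and have disjoint interiors. Some of them have the form $\Psi_\alpha(y,\xi)=\Psi(\psi_\alpha(y),\xi)$, and these cover $\mathcal C$. The others have their images in the closure of $\Omega\setminus\mathcal C$.
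\end{lemma}

\begin{proof}
See Subsection \ref{app:boxes}.
\end{proof}

In particular, there is $c_1>0$ such that $\dist(\Psi_\alpha(y,\xi),\partial\Omega)\ge2c_1\xi$ for all $\alpha$. Let $K\ge1$ be a constant that will be fixed in terms of the charts. Choose $t$ and $s$ with
\[
\xi_0/t\in\mathbb N,\qquad KdL^{2/3}\le t\le2KdL^{2/3},\qquad s^2t=d^3 .
\]
Then $s\asymp dL^{-1/3}$ and $t/s\ge K^{3/2}L$.

We divide the rectangle $[0,1]\times[0,A_\alpha]$ into rows. A row with $N$ cells has height $Ns^2$, so each of its cells has width $1/N$ and area $s^2$. All rows but the last have $N=\lceil1/s\rceil$ cells. The last has between $N$ and $2N$ cells, chosen so that the total number is $\lfloor A_\alpha/s^2\rfloor$. All cells have sides $\asymp s$, and a strip of height less than $s^2$ is left over.

We divide $[0,\xi_0]$ into intervals of length $t$, with midpoints $\xi_i=(i-\frac12)t$. The images under the $\Psi_\alpha$ of the product cells are disjoint sets $E_j$ of volume $d^3$. The points $z_j$ are the images of their centers. They lie on the \emph{sheets} $\xi=\xi_i$, and their number is $|\Omega|d^{-3}(1+O(s^2))$. Each $E_j$ contains $\cB(z_j,r)$ with $r=cs\ge d^\gamma$. We apply Lemma \ref{lem:elim} with this $r$. Since $\ell r^{-3}\asymp L$ and $\ell/r+r^2\lesssim d^2L^{1/3}$, \eqref{eq:m-m0} gives
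\begin{equation}\label{eq:mt2}
|(\fm-\fm_0)(u,\phi)|\lesssim t^2\|u\|_{H^1}\|\phi\|_{H^1}.
\end{equation}

Next we check \eqref{eq:poinc}. Cut $E_j$ into $O(t/s)$ consecutive pieces of size $s$, one of which contains $\cB_j$. The means of $u$ over two consecutive pieces differ by at most $Cs^{-1/2}$ times the $L^2$ norm of $\nabla u$ on their union. The same bound compares $[u]_j$ with the mean over the piece containing $\cB_j$. So all the means are within $C(t/s)^{1/2}s^{-1/2}\|\nabla u\|_{L^2(E_j)}$ of $[u]_j$. As $|E_j|=s^2t$, the Poincar\'e inequality on the pieces gives \eqref{eq:poinc}.

By the trace inequality, the integral of $|u|^2$ over the leftover slabs is $\lesssim s^2\|u\|_{H^1}^2$. So Lemma \ref{lem:pert} applies with $\eta\lesssim t$. In view of \eqref{eq:first} and \eqref{eq:mt2}, part (1) follows once we prove
\begin{equation}\label{eq:goal}
\Bigl|\int_\Omega uv-d^3\sum_j[u]_j[v]_j\Bigr|\lesssim t^2
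\end{equation}
for all solutions $u,v$ of $(\Delta+q-P^2)u=0$ of unit norm in $H^1(\Omega)$.

\subsection{The quadrature error of the layered placement}\label{sub:quad}

We first replace the volume integral by a sum over the sheets, and then treat each sheet.

\medskip\noindent\emph{Across the sheets.}
Put $F=uv$. Then $\|F\|_{W^{1,3/2}(\Omega)}+\|\Delta F\|_{L^1(\Omega)}\lesssim1$. By interior regularity, $F\in C^1(\Omega)$, and $F$ is bounded in $W^{2,1}(\Omega\setminus\mathcal C)$. Let $\varpi(\xi)=\frac12\dist(\xi,t\mathbb Z)^2$. Integration by parts on each half interval gives, for functions $G$ of one variable,
\begin{equation}\label{eq:mid}
\int_0^{\xi_0}G-t\sum_iG(\xi_i)=-\int_0^{\xi_0}\varpi'G' .
\end{equation}
Thus the error in each box is $-\int\varpi'\partial_\xi F$. In a box outside the collar this equals $\int\varpi\,\partial_\xi^2F=O(t^2)$.

On the collar, regard $\xi$ as a function of $x$ and write $\partial_\xi=\kappa\nabla\xi\cdot\nabla+Y$, where $\kappa=|\nabla\xi|^{-2}$. The smooth vector field $Y$ is tangent to the closed surfaces $\xi=\mathrm{const}$. The function $\varpi(\xi)$ is Lipschitz and vanishes on $\partial\mathcal C$. Hence
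\begin{align*}
-\int_{\mathcal C}\varpi'\partial_\xi F
&=\int_{\mathcal C}\varpi\,\operatorname{div}(\kappa\nabla F)+\int_{\mathcal C}\varpi'F\operatorname{div}Y\\
&=\int_{\mathcal C}\varpi\,\bigl(\operatorname{div}(\kappa\nabla F)-\partial_\xi(F\operatorname{div}Y)\bigr)=O(t^2).
\end{align*}

It remains to show, for each $\alpha$ and $i$, with $\delta=c_1\xi_i$, that
\begin{equation}\label{eq:sheet}
\Bigl|\int(uv)(\Psi_\alpha(y,\xi_i))\,dy-s^2\sum_{z_j\text{ on the sheet}}[u]_j[v]_j\Bigr|\lesssim\frac{s^2L}{\delta}.
\end{equation}
Indeed, multiplying by $t$ and summing over $i$ gives $O(s^2L^2)=O(t^2)$, and hence \eqref{eq:goal}.

\medskip\noindent\emph{Bounds on a sheet.}
The sheet is at distance at least $2\delta$ from $\partial\Omega$, and $s\le\delta$. Let $f_0=(q-P^2)u\chi_\Omega$, so that $\|f_0\|_{L^6}\lesssim1$. Then $\Phi*f_0$ is bounded in $C^1(\overline\Omega)$, and $u_0=u-\Phi*f_0$ is harmonic and bounded in $H^1(\Omega)\subset L^6(\Omega)$. By the mean value property, $|u|+|u_0|+|f_0|\lesssim\delta^{-1/2}$ within distance $\delta$ of the sheet.

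Let $\Phi_s$ be $\Phi$ smoothly cut off near the origin, so that $\Phi_s=\Phi$ for $|x|\ge s$ and $|\nabla^k\Phi_s|\lesssim(s+|x|)^{-1-k}$ for $k\le2$. Put $u_1=\Phi_s*f_0$ and $\tilde u=u_0+u_1$. On the sheet,
\begin{equation}\label{eq:u1}
|u-\tilde u|\lesssim s^2\delta^{-1/2},\qquad |u_1|+|\nabla u_1|\lesssim1,\qquad |\nabla^2u_1|\lesssim L\delta^{-1/2}.
\end{equation}
For the last bound, split the convolution at distance $\delta$, and use the pointwise bound on $f_0$ inside and H\"older's inequality outside. Also,
\[
|[u]_j-u(z_j)|\le r^2\sup_{\cB_j}|\Delta u|\lesssim s^2\delta^{-1/2}.
\]
Define $v_0,v_1,\tilde v$ in the same way. Up to an error $O(s^2/\delta)$, we may replace $uv$ and $[u]_j[v]_j$ in \eqref{eq:sheet} by the values of $\tilde u\tilde v$, and discard the leftover strip. What remains is the error of a product midpoint rule on two rectangles: the last row, and the union of the other rows.

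Set
\[
\cH(x)=1+\Bigl(\delta^{-3}\int_{\cB(x,\delta)}|\nabla u_0|^2+|\nabla v_0|^2\Bigr)^{1/2}.
\]
We have $|\nabla u_0|\lesssim\cH(x)$ on $\cB(x,\delta/2)$. Applying the interior gradient estimate $k-1$ times, on balls of radius $\delta/(2k)$, gives
\begin{equation}\label{eq:cauchy}
|\nabla^ku_0(x)|\le C(Ck/\delta)^{k-1}\cH(x),\qquad k\ge1,
\end{equation}
where the left side is the norm of a multilinear form. In particular $|\nabla\tilde u|+|\nabla\tilde v|\lesssim\cH$.

Let $\varsigma$ be a measure on the parameter rectangle, and let $m\in\{1,2\}$. We say that $\varsigma$ has dimension $m$ if every disc of radius $R\ge s$ has mass $\lesssim R^m$. For such a measure, Fubini's theorem gives
\begin{equation}\label{eq:fub}
\int\cH^2\,d\varsigma\lesssim\delta^{m-3}.
\end{equation}
For $m=1$, the same estimate at the level $\xi\in[\xi_i,\xi_0]$ bounds the $L^2(\varsigma)$ norm of $\nabla\tilde u$ by $C/\xi$. Since $\tilde u$ is bounded at the level $\xi_0$, integration in $\xi$ shows that $\|\tilde u\|_{L^2(\varsigma)}\lesssim L$ on the sheet. The same holds for $\tilde v$. So
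\begin{equation}\label{eq:edge}
\int\cH\,(|\tilde u|+|\tilde v|)\,d\varsigma\lesssim L/\delta\qquad(m=1).
\end{equation}

\medskip\noindent\emph{Along a line.}
Let $x:I\to\Omega$ be a coordinate line of the sheet, where the interval $I$ consists of finitely many steps of length $s'\asymp s$. We claim that the midpoint rule for $\int_I(\tilde u\tilde v)\circ x$ has error
\begin{equation}\label{eq:line}
O(s^2S),\qquad S:=\sum_{\partial I}\cH\,(|\tilde u|+|\tilde v|)+\int_I\bigl(\cH^2+L/\delta\bigr).
\end{equation}
Here and below functions are evaluated along $x$.

As in \eqref{eq:mid}, the error is $-\int_I\beta_1(\tilde u\tilde v)'$, where $\beta_1$ is an $s'$-periodic sawtooth function of mean zero. Let $\beta_{k+1}$ be the periodic primitive of $\beta_k$ with mean zero. Then $|\beta_k|\le(s')^k$. By symmetry it is enough to bound $\int\beta_1\tilde v\,u_1'$ and $\int\beta_1\tilde v\,u_0'$. The first is $O(s^2S)$, by one integration by parts, \eqref{eq:u1} and $|\tilde v|\lesssim\delta^{-1/2}$.

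For the second we use an Euler--Maclaurin expansion in which only $u_0$ is differentiated repeatedly. Put $g_k=\nabla^ku_0[x',\dots,x']$ and $I_k=\int_I\beta_k\tilde v\,g_k$. We have $g_k'=g_{k+1}+k\nabla^ku_0[x'',x',\dots,x']$, and therefore
\[
I_k+I_{k+1}=\bigl[\beta_{k+1}\tilde v\,g_k\bigr]_{\partial I}-\int_I\beta_{k+1}\bigl(\tilde v'g_k+k\,\tilde v\,\nabla^ku_0[x'',x',\dots,x']\bigr).
\]
By \eqref{eq:cauchy}, there is $C'$, depending only on the charts, such that
\[
|I_k+I_{k+1}|\lesssim k\,s^2(C'ks/\delta)^{k-1}S,\qquad |I_k|\lesssim s\,(C'ks/\delta)^{k-1}S .
\]
Let $k_*=\lceil\log_2(1/s)\rceil$, which is at most $2L$ for small $d$. Since $\delta\ge c_1t/2$ and $t/s\ge K^{3/2}L$, we can fix $K$ so that $C'k_*s/\delta\le1/2$. Then
\[
|I_1|\lesssim s^2S\sum_{k<k_*}k2^{-k}+s\,2^{-k_*}S\lesssim s^2S .
\]
This proves \eqref{eq:line}.

The error of a product midpoint rule is the sum of two terms. One is the integral in $y_1$ of the errors along the $y_2$-lines. The other is the sum over the rows, weighted by their heights, of the errors along their middle lines. In both cases the integrals in $S$ add up to an integral against a measure of dimension $2$, and the endpoint terms to an integral against a measure of dimension $1$. Hence \eqref{eq:fub}, \eqref{eq:edge} and \eqref{eq:line} give \eqref{eq:sheet}. This proves part (1).

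\subsection{Counting the droplets near the boundary}\label{sub:count}

Consider now an arbitrary $r$-separated placement with $r=d^\gamma$, for which \eqref{eq:D} is uniquely solvable. Put
\[
T:=\max(d,\cE^{1/2}),\qquad \Gamma:=(d/r)^3=d^{\varkappa-1/2},\qquad \varkappa:=\tfrac72-3\gamma\in(0,\tfrac12).
\]
Part (2) follows if we show that $T\gtrsim dL^{2/3}$. We may therefore assume $T\le dL$.

If a weight $G\ge0$ varies by at most a constant factor on each $\cB_j$, then
\begin{equation}\label{eq:pack}
d^3\sum_jG(z_j)\lesssim\Gamma\int_\Omega G .
\end{equation}
We have $\ell/r+r^2\lesssim d^{3-\gamma}$ and $\Gamma d^{3-\gamma}\le d$. Let $\Pi$ be the spectral projection of the Neumann Laplacian on the eigenvalues at most $2q_*+1$, and let $J$ be its rank. Since $\fm_0\ge0$, \eqref{eq:m-m0} gives
\begin{equation}\label{eq:coer}
\fb(\phi,\bar\phi)\gtrsim\|\phi\|_{H^1}^2\qquad\text{whenever }\Pi\phi=0 .
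\end{equation}
For an arbitrary placement, $\fb$ need not be coercive on all of $H^1(\Omega)$. To get around this, we fix $2J+1$ open subsets of $\partial\Omega$ at positive distance from one another, and call them patches. We use the probes with $e_1=-\nu(y)$ and $p=y+2R\nu(y)$, which are admissible for small $R$.

\begin{lemma}\label{lem:count}
One of the patches, $\Sigma$, has the following properties. For every $y\in\Sigma$,
\begin{equation}\label{eq:carleson}
d^3\,\#\{j:|z_j-y|<R\}\lesssim R^4/T\qquad\text{for all }R\ge T,
\end{equation}
and there is a center $z_j$ with $|z_j-y|\lesssim T$.
\end{lemma}

\begin{proof}
We first show that there are a constant $C_1$ and a patch $\Sigma$ such that
\begin{equation}\label{eq:probeQ}
|\cQ(|w|^2)|\le C_1T^2+R^2/L
\end{equation}
for all probes at $(y,R)$ with $y\in\Sigma$ and $T\le R\le d^{1/2}$.

Suppose not. Then each patch carries a probe violating \eqref{eq:probeQ}. Among these, $J+1$ probes $w_0,\dots,w_J$ have the same sign of $\cQ(|w_i|^2)$. Denote their scales by $R_i$ and their weights in \eqref{eq:probe} by $W_i$. Let $w=\sum\zeta_iw_i$ and $f=\partial_\nu w$. Choose the $\zeta_i\in\mathbb C$, with $\sum|\zeta_i|^2=1$, so that $\Pi(v^f-w)=0$. This is possible because there are only $J$ linear conditions. Put $\bar R=\sum|\zeta_i|R_i^2$.

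By \eqref{eq:tj}, $|\ft_j(w_i,\phi)|\lesssim d^3W_i(z_j)|\phi|_j$. Summing over $j$ and using H\"older's inequality and \eqref{eq:probe2}, we get
\[
|\fm(w_i,\phi)|\lesssim\Gamma\bigl(\|W_i\|_{L^{6/5}}\|\phi\|_{L^6}+r\|W_i\|\,\|\nabla\phi\|\bigr)\lesssim\Gamma R_i^2\|\phi\|_{H^1}.
\]
Now $\fb(v^f-w,\phi)=\int_\Omega qw\phi-\fm(w,\phi)$, so \eqref{eq:coer} gives $\|v^f-w\|_{H^1}\lesssim\Gamma\bar R$. Likewise $\|u^f-w\|_{H^1}\lesssim\bar R$. Subtracting the equations of $v^f$ and $u^f$, we obtain, for every $U$ harmonic near $\overline\Omega$,
\begin{equation}\label{eq:green}
\int_{\partial\Omega}(v^f-u^f)\,\partial_\nu U=\int_\Omega\bigl(q(v^f-u^f)+P^2u^f\bigr)U-\fm(v^f,U).
\end{equation}
This identity holds for any $f$. With $U=\bar w$ it yields
\[
\langle(\Lambda_D-\Lambda_P)f,\bar f\rangle=P^2\|w\|^2-\fm(w,\bar w)+O(\Gamma^2\bar R^2).
\]
Here $\Gamma^2\bar R^2\lesssim d^{2\varkappa}\sum|\zeta_i|^2R_i^2$, because $R_i^2\le d$. By \eqref{eq:m-m0}, replacing $\fm$ by $\fm_0$ costs $O(d\sum|\zeta_i|^2R_i^2)$. For $i\ne i'$ the patches are apart, so \eqref{eq:pack} gives
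\[
|\cQ(w_i\bar w_{i'})|\lesssim\Gamma\int_\Omega W_iW_{i'}\lesssim\Gamma(R_iR_{i'})^{5/2}\le d\,R_iR_{i'}.
\]
Altogether,
\[
\Bigl|\sum_i|\zeta_i|^2\cQ(|w_i|^2)\Bigr|\le CT^2+Cd^{2\varkappa}\sum_i|\zeta_i|^2R_i^2 .
\]
This contradicts the choice of the $w_i$ if $C_1\ge C$ and $d$ is small. So \eqref{eq:probeQ} holds.

For $T\le R\le d^{1/2}$, \eqref{eq:probeQ} gives $d^3\sum|w(z_j)|^2\lesssim R^2$. Since $|w|^2\gtrsim1/R$ on $\cB(y,R)$, the left side of \eqref{eq:carleson} is $\lesssim R^3$. For $R\ge d^{1/2}$ it is $\lesssim\Gamma R^3$ by separation, and $\Gamma\le d^{1/2}/T\le R/T$. This proves \eqref{eq:carleson}.

Finally take $R=K_1T$, with a constant $K_1$ so large that \eqref{eq:probeQ} and $\|w\|\asymp R$ give $d^3\sum|w(z_j)|^2\gtrsim R^2$. By \eqref{eq:probe} and a dyadic summation of \eqref{eq:carleson}, the centers with $|z_j-y|\ge K_2R$ contribute at most $CK_1K_2^{-4}R^2$. For a large constant $K_2$, some center must therefore lie in $\cB(y,K_2R)$.
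\end{proof}

\subsection{The placement integrates localized harmonic functions}

For $y\in\partial\Omega$ put $\Theta_y(x)=(1+|x-y|/T)^{-6}$.

\begin{lemma}\label{lem:harm}
There is $y\in\Sigma$ such that
\[
|\cQ(U)|\lesssim A\,\Gamma\,T^{7/2}
\]
for every $A>0$ and every $U$ harmonic near $\overline\Omega$ with $|U|+T|\nabla U|\le A\Theta_y$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
Fix real functions $\varphi_0,\dots,\varphi_J\in C^\infty(\partial\Omega)$ with disjoint supports, each of which equals $1$ on an open piece of every patch. Let $\varphi=\sum\zeta_i\varphi_i$ and $g=\Lambda_P^{-1}\varphi$. The inverse is the Dirichlet to Neumann map of the coercive form $\fa$, so it is uniformly bounded. Choose real $\zeta_i$, with $\max|\zeta_i|=\max\zeta_i=1$, such that $\Pi v^g=0$.

Write $u=u^g$, $v=v^g$ and $Z=v-u$. By \eqref{eq:coer},
\[
\|u\|_{H^1}+\|v\|_{H^1}\lesssim1,\qquad \|Z\|_{H^{1/2}(\partial\Omega)}\lesssim\cE\le T^2 .
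\]
Moreover, $u=1$ on an open set $\Sigma'\subset\Sigma$ of area $\gtrsim1$. Consider
\[
G(y)=T^{-3}\int_{\partial\Omega}|Z-Z(y)|^2\Theta_y\,dS+\int_\Omega\bigl(|u-1|^2+|v-1|^2+T^2|\nabla v|^2\bigr)\Theta_y .
\]
We claim that $\int_{\Sigma'}G\,dS\lesssim T^4$. For the first term, use $\Theta_y\le T^3|x-y|^{-3}$ and the Gagliardo seminorm of $Z$ in $H^{1/2}(\partial\Omega)$. For the gradient term, use $\int_{\partial\Omega}\Theta_y(x)\,dS(y)\lesssim T^2$. For the other two terms, use $u(y)=1$, $v(y)=1+Z(y)$, the bound $\Theta_y\le T^4|x-y|^{-4}$, and
\[
\int_{\partial\Omega}\int_\Omega\frac{|F(x)-F(y)|^2}{|x-y|^4}\,dx\,dS(y)\lesssim\|F\|_{H^1(\Omega)}^2 .
\]
To prove this inequality, let $x'$ be the boundary point nearest to a point $x$ close to $\partial\Omega$, so that $|x-y|\asymp|x-x'|+|x'-y|$. The contribution of $F(x)-F(x')$ is bounded by Hardy's inequality along the normals. That of $F(x')-F(y)$ is bounded by the Gagliardo seminorm of the trace. The points far from $\partial\Omega$ cause no difficulty.

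Fix $y\in\Sigma'$ with $G(y)\lesssim T^4$, and use \eqref{eq:green} with $f=g$. Since $\int_{\partial\Omega}\partial_\nu U=0$, we may subtract $Z(y)$ on the left side. We have $\int_{\partial\Omega}\Theta_y\lesssim T^2$ and $\int_\Omega\Theta_y\lesssim T^3$. So the Cauchy--Schwarz inequality gives
\[
\Bigl|\int_{\partial\Omega}Z\,\partial_\nu U\Bigr|+\int_\Omega\bigl(|Z|+|u-1|\bigr)|U|\lesssim AT^{7/2}.
\]
Next, $|U|_j\lesssim A\Theta_y(z_j)$. By \eqref{eq:tj} and \eqref{eq:pack},
\begin{gather*}
|\fm(v-1,U)|\lesssim A\Gamma\Bigl(\sum_jr^3\Theta_y(z_j)|v-1|_j^2\Bigr)^{1/2}\Bigl(\sum_jr^3\Theta_y(z_j)\Bigr)^{1/2}\lesssim A\Gamma T^{7/2},\\
\Bigl|\fm(1,U)-\ell\sum_jU(z_j)\Bigr|\lesssim d^{3-\gamma}A\Gamma T^3\le A\Gamma T^{7/2}.
\end{gather*}
Thus \eqref{eq:green} reduces to $P^2\cQ(U)=O(A\Gamma T^{7/2})$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:optimal}}\label{sub:finish}

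Let $y$ be the point given by Lemma \ref{lem:harm}, and put $p=y+T\nu(y)$ and $X=x-p$. The ball $\cB(p,T)$ does not meet $\Omega$. Let $z_*$ be a center nearest to $p$, and $R_*=|z_*-p|$. By Lemma \ref{lem:count}, $R_*\asymp T$. Let $\vartheta$ be the angle between $X$ and $z_*-p$.

Denote the Legendre polynomials by $\mathsf P_m$. For an integer $k\ge3$, consider the nonnegative polynomial
\[
\mathsf K=\frac1{(k+1)^2}\Bigl(\sum_{m=0}^k(2m+1)\mathsf P_m\Bigr)^2=\sum_{m=0}^{2k}\omega_m\mathsf P_m .
\]
It satisfies $\mathsf K(1)=(k+1)^2$ and $\frac12\int_{-1}^1\mathsf K=1$. As $|\mathsf P_m|\le1$ on $[-1,1]$, it follows that $|\omega_m|\le2m+1$. Define the harmonic function
\[
U(x)=\sum_{m=5}^{2k}\omega_m\Bigl(\frac{R_*}{|X|}\Bigr)^{m+1}\mathsf P_m(\cos\vartheta).
\]

If the terms with $m\le4$ are included, the sum equals $\mathsf K(\cos\vartheta)\ge0$ on $|X|=R_*$ and tends to zero at infinity. By the maximum principle it is then nonnegative for $|X|\ge R_*$. There the omitted terms add up to at most $25$ in absolute value. Hence
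\[
U(z_*)\ge(k+1)^2-25,\qquad U\ge-25\quad\text{for }|X|\ge R_* .
\]
For $|X|\ge2R_*$ we also have $|U|\le C(R_*/|X|)^6$, with $C$ independent of $k$. Every center satisfies $|X|\ge R_*$. So $U(z_j)\ge-C\Theta_y(z_j)$ for all $j$, and a dyadic summation of \eqref{eq:carleson} gives
\begin{equation}\label{eq:sumU}
d^3\sum_jU(z_j)\ge d^3(k+1)^2-CT^3 .
\end{equation}

For $|X|\ge T/2$ we have $|U|\le C^k(T/|X|)^6$. By the interior gradient estimate, $|U|+T|\nabla U|\le C_2^k\,\Theta_y$ for $|X|\ge T$, with a constant $C_2>1$.

Let $\mathbb H=\{x:(x-y)\cdot\nu(y)<0\}$ be the tangent half-space. The integral of $U$ over the plane $X\cdot\nu(y)=-\xi$ is an affine function of $\xi>0$, because $U$ is harmonic and decays. It tends to zero as $\xi\to\infty$, so it vanishes identically. Hence $\int_{\mathbb H}U=0$. Both $\Omega$ and $\mathbb H$ lie in $\{|X|\ge T\}$. For every $R>0$, their symmetric difference meets $\cB(y,R)$ in a set of measure $\lesssim R^4$. Therefore
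\begin{equation}\label{eq:intU}
\Bigl|\int_\Omega U\Bigr|\lesssim C_2^k\,T^4 .
\end{equation}

Lemma \ref{lem:harm} with $A=C_2^k$, together with \eqref{eq:sumU} and \eqref{eq:intU}, gives
\[
d^3k^2\lesssim T^3\bigl(1+C_2^k\,\Gamma T^{1/2}\bigr)\le T^3\bigl(1+C_2^k\,d^{\varkappa}L^{1/2}\bigr).
\]
Choose $k=\lfloor\varkappa L/(2\log C_2)\rfloor$. Then $C_2^kd^\varkappa L^{1/2}\le1$ for small $d$, and so $T^3\gtrsim d^3L^2$. In particular $T>d$, and thus $\cE=T^2\gtrsim d^2L^{4/3}$. This proves part (2).

\section{Appendix -- Proofs of auxiliary results}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:elim}}\label{app:elim}

By \eqref{eq:res}, $a\lesssim\ell\le c_0r$. So $D_j\subset\cB(z_j,r/2)$ if $c_0$ is small. Let $G_j^0$ and $G_j$ be the Dirichlet Green operators of $-\Delta$ and $-\Delta-q$ in $\cB_j$. Both have norm $O(r^2)$ on $L^2(\cB_j)$, and norm $O(r^{1/2})$ from $L^2(\cB_j)$ to $L^\infty(\cB_j)$. Indeed, for $G_j^0$ this follows from the bound $\Phi(x-y)$ on its kernel. For $G_j$ it follows from $G_j=G_j^0+G_j^0qG_j$, since $r$ is small.

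\medskip\noindent\emph{The local operator.}
On $D_j\times D_j$ the kernel of $G_j^0$ is $\Phi(x-y)+O(1/r)$. The operators $\chi_{D_j}G_j^0$ and $G_j\chi_{D_j}$ have norm $O(a^{3/2}r^{1/2})$ on $L^2(\cB_j)$, the second by symmetry. So $\chi_{D_j}G_j^0qG_j\chi_{D_j}$ has norm $O(a^3r)$.

Put $V=\tau a^{-2}-q$ on $D_j$, so that $V^{-1}=a^2/\tau+O(a^4)$. The self-adjoint operator $K_j:=\chi_{D_j}G_j\chi_{D_j}-V^{-1}$ on $L^2(D_j)$ then satisfies
\[
\|K_j-K_j^0\|\lesssim a^3/r,\qquad K_j^0:=N_{D_j}-a^2/\tau ,
\]
where $N_{D_j}$ is the Newtonian operator of $D_j$. By scaling, \eqref{eq:ell} and \eqref{eq:res},
\[
\langle(K_j^0)^{-1}1,1\rangle_{L^2(D_j)}=\ell,\qquad \|(K_j^0)^{-1}\|\lesssim\ell a^{-3}.
\]
Since $\ell/r\le c_0$, a Neumann series shows that $K_j$ is invertible, with
\begin{equation}\label{eq:Kinv}
\|K_j^{-1}\|\lesssim\ell a^{-3},\qquad \|K_j^{-1}-(K_j^0)^{-1}\|\lesssim\ell a^{-3}\,\ell/r .
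\end{equation}

\medskip\noindent\emph{The forms $\ft_j$.}
For $u\in H^1(\cB_j)$, let $H_ju$ solve $(\Delta+q)H_ju=0$ in $\cB_j$ with $H_ju=u$ on $\partial\cB_j$. Then $H_ju=u_0+G_j(qu_0)$, where $u_0$ is the harmonic extension of the trace of $u$. We have $u_0(z_j)=[u]_j$ and $\|u_0\|_{L^2(\cB_j)}\lesssim r^{3/2}|u|_j$. By the interior gradient estimate and the bound on $G_j$,
\begin{equation}\label{eq:Hj}
\|H_ju-[u]_j\|_{L^\infty(D_j)}\lesssim(a/r+r^2)\,|u|_j .
\end{equation}
Define
\[
\ft_j(u,\phi):=\int_{D_j}\bigl(K_j^{-1}H_ju\bigr)\,H_j\phi .
\]
This form is real and symmetric. The estimate \eqref{eq:tj} follows from \eqref{eq:Kinv}, \eqref{eq:Hj}, $|D_j|\lesssim a^3$ and $a\lesssim\ell$.

\medskip\noindent\emph{The correspondence.}
Write $\fa_0(u,\phi)=\int_\Omega(\nabla u\cdot\nabla\phi-qu\phi)$. For $\psi\in L^2(D_j)$, extend $G_j\psi\in H_0^1(\cB_j)$ by zero. Splitting $\phi$ in $\cB_j$ as $H_j\phi+(\phi-H_j\phi)$, we find
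\[
\fa_0(G_j\psi,\phi)=\int_{D_j}\psi\,(\phi-H_j\phi),\qquad \phi\in H^1(\Omega).
\]
A function $v$ solves \eqref{eq:D} if and only if
\[
\fa_0(v,\phi)=\langle f,\phi\rangle+\sum_j\int_{D_j}\psi_j\phi\quad\text{for all }\phi,\qquad V^{-1}\psi_j=v\ \text{ on }D_j .
\]
Change unknowns from $(v,(\psi_j))$ to $(u,(\psi_j))$, where $u=v-\sum_jG_j\psi_j$. The first condition becomes
\begin{equation}\label{eq:ueq}
\fa_0(u,\phi)=\langle f,\phi\rangle+\sum_j\int_{D_j}\psi_j\,H_j\phi .
\end{equation}
Taking $\phi\in H_0^1(\cB_j)$ shows that \eqref{eq:ueq} implies $u=H_ju$ in $\cB_j$. Given \eqref{eq:ueq}, the second condition therefore says that $\psi_j=-K_j^{-1}H_ju$. With these $\psi_j$, \eqref{eq:ueq} is exactly \eqref{eq:b} for $u$. Finally, $u-v\in H_0^1(\Omega)$, so the traces agree. \qed

\subsection{Proof of Lemma \ref{lem:boxes}}\label{app:boxes}

In the normal coordinates $x=y-\varrho\,\nu(y)$, Lebesgue measure is $\mathcal J(y,\varrho)\,dS\,d\varrho$, with $\mathcal J$ smooth and positive for small $\varrho$. Replacing $\varrho$ by $\xi=\int_0^\varrho\mathcal J(y,\varrho')\,d\varrho'$ defines $\Psi$.

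The surface $\partial\Omega$ and the closure of $\Omega\setminus\mathcal C$ are compact smooth manifolds, the second with boundary. Each has a finite triangulation by smoothly embedded closed simplices \cite[Theorem 10.6]{Mu}. An $m$-simplex with barycentric coordinates $\lambda_0,\dots,\lambda_m$ splits into the $m+1$ pieces on which one given coordinate is the largest. The piece on which $\lambda_0$ is largest is mapped diffeomorphically onto $[0,1]^m$ by $(\lambda_i/\lambda_0)_{1\le i\le m}$. So both manifolds are finite unions of smoothly embedded closed cubes with disjoint interiors.

In each cube the area or volume element has a smooth positive density $\mathcal J_0$. Replace the $i$-th coordinate by its conditional distribution function given the preceding ones, with respect to $\mathcal J_0/\int\mathcal J_0$. This is the Knothe--Rosenblatt map. It is a smooth triangular diffeomorphism of the closed cube with Jacobian $\mathcal J_0/\int\mathcal J_0$, so the density is constant in the new coordinates. A linear rescaling now gives area-preserving charts $\psi_\alpha$ of $\partial\Omega$ on rectangles $[0,1]\times[0,A_\alpha]$. It also gives volume-preserving charts of the interior part on boxes $[0,1]\times[0,A_\alpha]\times[0,\xi_0]$. \qed

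\end{document}
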